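\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,natbib,enumerate,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\esp}{{\mathbb E}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\var}{{\mathrm{var}}}
\newcommand{\cov}{{\mathrm{cov}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\se}{{\mathrm{se}}}
\newcommand{\rmd}{{\mathrm d}}
\newcommand{\rme}{{\mathrm e}}
\newcommand{\rmi}{{\mathrm i}}
\newcommand{\plim}{\stackrel{\mathbb P}\to}
\newcommand{\dlim}{\stackrel{d}\to}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal Rates and Pivotal Limit Laws in\\ Transaction-Level Asset Price Models}
\author{Claude}
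\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately the cointegrating parameter can be estimated in the bivariate pure-jump price model of Hurvich and Wang. If the degree of cointegration is $b\in(0,1]$ and the spectrum of the microstructure noise is otherwise unknown, the minimax rate is $\sqrt n$ for $b<1/2$, $\sqrt{n\log n}$ for $b=1/2$ and $n^b$ for $b>1/2$. A single confidence interval, which uses no knowledge of $b$ or of the law of the durations, has asymptotically exact level and length of the optimal order for every $b$. The estimators studied so far converge at the rate $n^b$, and are therefore suboptimal under weak fractional cointegration. The rate $\sqrt n$ is due to nonsynchronous trading: with synchronous trades, the minimax rate for $b<1/2$ drops to $n^{2b/(1+2b)}$. The rate $\sqrt n$ is also attained under leverage effects, and even without cointegration. We further show that the $t$-statistic of a simple low-frequency regression has a Student limit, whatever the memory of the noise and its dependence on the trading times. Finally, in the model where long memory in durations is known to slow down estimation, adding trade counts to this regression restores the rate $n$.
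\end{abstract}

\section{Introduction}
\label{sec:intro}

Financial prices are recorded trade by trade, and a model written at that level determines the behavior of prices at every sampling frequency. \citet{HW09,HW10} proposed such a model for a pair of related assets. Each log price moves only when the asset trades. A trade carries a permanent (efficient) shock and a transitory (microstructure) shock, and the efficient shock is passed on to the other asset at that asset's next trade. As a result the log prices $y_1$ and $y_2$ are cointegrated. We write $\theta$ for the cointegrating parameter and $b$ for the degree of cointegration, so that $y_1-\theta y_2$ has memory parameter $1-b$. The cases $0<b<1/2$, $1/2<b<1$ and $b=1$ are called weak fractional, strong fractional and standard cointegration.

In practice $b$ is unknown and often small. For 69 pairs formed by a stock and one of its options, \citet{AHHS} report 30 estimates in the weak range and 32 in the strong range, with an average corresponding to $b=0.45$. Two questions follow. How accurately can $\theta$ be estimated from the record of transactions? And how can one form a confidence interval for $\theta$ without knowing the regime?

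\citet{HW10} proved the consistency of ordinary least squares (OLS), and used transaction-level moments to estimate the other parameters of the model. The work closest to ours is \citet{AHHS}, who showed that OLS and tapered estimators converge at the rate $n^b$ and found their limit laws in the two fractional cases. These laws depend on $b$. A feasible test was justified in the weak case only, and the boundary $b=1/2$ was not treated. They also found that under a leverage effect, that is, dependence between the noise and the trading times, long memory in durations can slow their estimators down even if the noise has short memory in transaction time. \citet{CHS} studied a related effect of drift. None of these papers gives an information bound for $\theta$.

More is known for linear models in discrete time. Narrow-band estimators with a fixed number of frequencies were studied by \citet{CH03} and \citet{HI19}, and generalized least squares by \citet{RH03}. Under weak cointegration, the rate $\sqrt n$ is attained in fully parametric models \citep{HR07,JN12}, while the semiparametric estimators of \citet{HR10} converge more slowly. These results do not apply to the transaction-level model, whose sampled prices do not have the required linear structure.

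In this paper we answer both questions. When the noise has a nonparametric spectrum and the trades are nonsynchronous, the minimax rate for $\theta$ is
\begin{align}
\label{eq:rate}
v_n(b)=\begin{cases}\sqrt n & \text{if } 0<b<1/2,\\ \sqrt{n\log n} & \text{if } b=1/2,\\ n^b & \text{if } 1/2<b\le1,\end{cases}
\end{align}
and one confidence interval has exact asymptotic level and length $O_P(1/v_n(b))$ for every $b$ (Theorems~\ref{theo:adaptive} and~\ref{theo:minimax}). Thus the parametric rate is available however weak the cointegration. This is a property of transaction-level data. If the assets trade synchronously, the model reduces to a discrete-time one, and we show that the minimax rate over the same class of noises is only $n^{2b/(1+2b)}$ for $b<1/2$. For $b=0.2$, for instance, OLS has rate $n^{1/5}$, the best rate with synchronous trades is $n^{2/7}$, and the best rate with nonsynchronous trades is $n^{1/2}$.

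The reason is that the order of the trades acts as an instrument. Trades in one asset raise the variance of the efficient part of the next return of the other, and leave the variance of its noise unchanged. Identification through heteroskedasticity is an idea of \citet{Rig} and \citet{Lew}, among others. Here the trading mechanism itself supplies the heteroskedasticity. The resulting estimators need no cointegration, and one of them tolerates leverage and noise of arbitrary memory (Theorems~\ref{theo:order} and~\ref{theo:leverage}).

Our other tool is a regression on a few low-frequency transforms, of the kind used by \citet{MW13} and \citet{HS18}. The latter obtain a Student limit for errors with short memory. We obtain one with no assumption on the memory of the noise, on leverage, or on the dependence between the two trading processes (Theorem~\ref{theo:student}). The same regression shows that the loss of rate found by \citet{AHHS} under leverage can be avoided: it disappears when the trade counts are included as regressors (Corollary~\ref{cor:counts}).

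Section~\ref{sec:model} presents the model and the assumptions. Section~\ref{sec:main} states the results on the low-frequency regression (Subsection~\ref{sec:LF}), estimators based on the order of the trades (Subsection~\ref{sec:TO}), adaptive inference (Subsection~\ref{sec:adaptive}) and minimax rates (Subsection~\ref{sec:minimax}). The proofs are in Section~\ref{sec:proofs}.

\section{Transaction level model}
\label{sec:model}

For $i=1,2$, Asset $i$ trades at times $0<t_{i,1}\le t_{i,2}\le\cdots$, with counting process $N_i$. Put $t_{i,0}=0$ and $\tau_{i,k}=t_{i,k}-t_{i,k-1}$. Let $t_{i,k}^*$ be the time of the first trade of the other asset at or after $t_{i,k}$, and call $A_{i,k}=t^*_{i,k}-t_{i,k}$ the \emph{delay}. The log prices are
\begin{align}
y_1(t)&=\sum_{k=1}^{N_1(t)}e_{1,k}+\theta\sum_{k\ge1:\,t^*_{2,k}\le t}e_{2,k}+U_1(t), \label{eq:P1}\\
y_2(t)&=\sum_{k=1}^{N_2(t)}e_{2,k}+\theta'\sum_{k\ge1:\,t^*_{1,k}\le t}e_{1,k}+U_2(t), \label{eq:P2}
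\end{align}
where $\theta\ne0$, the $e_{i,k}$ are the efficient shocks, and $U_i(t)=\sum_{k=1}^{N_i(t)}\eta_{i,k}$ accumulates the microstructure shocks. Unless stated otherwise, $\theta'=1/\theta$. This is the cointegrated model of \citet{AHHS}, and other values of $\theta'$ give their spurious regression model. We observe the trading times and the prices on $[0,n]$.

The letters $c$ and $C$ denote positive constants that may change from line to line. We write $X_n\asymp_P X_n'$ if $X_n/X_n'$ and $X_n'/X_n$ are both $O_P(1)$.

\begin{assumption}
\label{as:eff}
The sequences $\{e_{1,k}\}$ and $\{e_{2,k}\}$ are i.i.d.\ with mean zero and variances $\sigma_1^2,\sigma_2^2\in(0,\infty)$. These two sequences and the family $(N_1,N_2,\eta_1,\eta_2)$ are independent.
\end{assumption}

\begin{assumption}
\label{as:delay}
For $i=1,2$, almost surely, $t^{-1}\sum_{k\le N_i(t)}\delta_{A_{i,k}}$ converges weakly as $t\to\infty$ to a nonrandom finite measure $\nu_i\neq0$ on $[0,\infty)$. The measure $\nu_1+\nu_2$ is not concentrated at zero.
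\end{assumption}

By the ergodic theorem, this convergence holds if $(N_1,N_2)$ has finite intensities and is stationary and ergodic under the shift by one trading day. Intraday seasonality, market closures and dependence between $N_1$ and $N_2$ are thus allowed. The delays need not have any moments.

\begin{assumption}[Microstructure Noise]
\label{as:small}
$n^{-1/2}\max_{k\le n}|\sum_{j=1}^k\eta_{i,j}|\plim0$ for $i=1,2$.
\end{assumption}

These three assumptions suffice for the Student limit. To go beyond the rate $n^b$ we use the order of the trades. For a process $Z$, let $\Delta_kZ=Z(t_{1,k})-Z(t_{1,k-1})$, and define
\[
R_k=\Delta_ky_1,\qquad S_k=\Delta_ky_2,\qquad M_k=\Delta_kN_2 .
\]
Thus $M_k=0$ when Asset 1 trades twice in a row. A \emph{run} is a maximal string of consecutive trades of the same asset.

\begin{assumption}[Nonsynchronous Trading]
\label{as:order}
Almost surely, no two trades occur at the same time, and there exist $c,C>0$ such that the following holds for all large $n$. The cubes of the lengths of the runs formed by the trades in $(0,n]$ sum to at most $Cn$, and $M_k=0$ for at least $cn$ indices $k\le N_1(n)$.
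\end{assumption}

In the absence of ties, we may replace each $t_{i,k}$ by its rank among the trades of both assets. The model keeps its form, and $n$ becomes the total number of trades. We call this scale \emph{trading time}.

\begin{assumption}[Exogenous Noise]
\label{as:linear}
We have $\eta_{i,k}=\sum_{j\in\mathbb Z}a_{i,j}\zeta_{i,k-j}$, where the real numbers $a_{i,j}$ are the Fourier coefficients of a continuous $2\pi$-periodic function $a_i$. The sequences $\{\zeta_{1,k}\}$ and $\{\zeta_{2,k}\}$ are i.i.d.\ with mean zero and variance one. These two sequences and the pair $(N_1,N_2)$ are independent. The $\zeta_{i,k}$ and $e_{i,k}$ have finite fourth moments.
\end{assumption}

We write $f_i=|a_i|^2$, which is $2\pi$ times the spectral density of $\eta_i$. The functions $f_1$ and $f_2$ are unknown and need not be smooth.

\begin{assumption}[Cointegration of Degree $b$]
\label{as:degree}
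For some $b\in(0,1]$, we have $f_1(\omega)+f_2(\omega)\le C|\omega|^{2b}$ on $[-\pi,\pi]$, and $f_1(\omega)+f_2(\omega)\ge c|\omega|^{2b}$ near zero.
\end{assumption}

Examples are fractional Gaussian noise with Hurst index $1/2-b$, ARFIMA noise with memory parameter $-b$, and, for $b=1$, the differences of an invertible ARMA process.

Assumption~\ref{as:linear} excludes leverage. The next assumption is an alternative under which each noise may depend on the trading times of its own asset. For a lag $s>0$, let $\Delta_k^sZ=Z(t_{1,k}-s)-Z(t_{1,k-1}-s)$, $S_k^s=\Delta_k^sy_2$ and $M_k^s=\Delta_k^sN_2$. Let $M_k^\circ$ be the number of trades of Asset 2 in $(\max(t_{1,k-1},t_{1,k}-s),t_{1,k}]$. Let $\Lambda_k$ be the sum of $\tau_{1,k}$, $|\eta_{1,k}|$, $|\Delta_kU_2|$, $|\Delta_k^sU_2|$ and the number of efficient shocks that enter $R_k$, $S_k$ or $S_k^s$. The symbol $\sum'$ denotes a sum over the indices $k\le N_1(n)$ with $t_{1,k-1}\ge s$.

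\begin{assumption}[Leverage]
\label{as:leverage}
Almost surely no two trades occur at the same time, the pairs $(N_1,\eta_1)$ and $(N_2,\eta_2)$ are independent, and the $e_{i,k}$ have finite fourth moments. For some $s>0$:
\begin{enumerate}[(a)]
\item for $Z=N_2$ and $Z=U_2$, and every step function $g$ that vanishes outside a bounded subset of $(s,\infty)$,
\[
\esp\Big[\Big(\int_0^\infty\{g(t)-g(t+s)\}\,\rmd Z(t)\Big)^2\Big]\le C\int g^2(t)\,\rmd t\,;
\]
\item $n/\sum'(M_k-M_k^s)M_k$ and $n/\sum'M_k^\circ$ are $O_P(1)$;
\item $\sum'\Lambda_k^5=O_P(n)$.
\end{enumerate}
\end{assumption}

If $\rmd Z$ is stationary, (a) holds as soon as its spectral density is $O(1+\omega^{-2})$, which leaves room for any degree of long memory.

\begin{example}
\label{ex:LMSD}
Let $(N_1,\eta_1)$ and $(N_2,\eta_2)$ be independent stationary marked point processes with long memory stochastic durations (LMSD). Omitting the index $i$, this means that under the Palm measure $P^0$ the durations are $\tau_k=\epsilon_k\rme^{\sigma Y_k}$. Here $\sigma>0$, the $\epsilon_k$ are i.i.d.\ standard exponential, and $\{Y_k\}$ is a stationary standard Gaussian sequence with $\cov(Y_0,Y_k)=O(k^{-\delta})$ for some $\delta>0$. We assume that under $P^0$ the sequence $\{(Y_k,\eta_k)\}$ is stationary and independent of $\{\epsilon_k\}$, and that $\eta_0$ has moments of all orders. The memory of the noise and its dependence on $\{Y_k\}$ are unrestricted. The leverage model of \citet{AHHS} is the case $\eta_k=Y_{k+1}^2-Y_k^2$.
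\end{example}

\begin{lemma}
\label{lem:LMSD}
In Example~\ref{ex:LMSD}, Assumptions~\ref{as:delay} and~\ref{as:order} hold both in calendar time and in trading time, and $\sum_{k\le N_i(n)}A_{i,k}^2=O_P(n)$. If the efficient shocks have finite fourth moments, Assumption~\ref{as:leverage} holds for every $s>0$.
\end{lemma}

\section{Main results}
\label{sec:main}

\subsection{A low-frequency regression}
\label{sec:LF}

Let $\phi_j(x)=\sqrt2\sin\{(2j-1)\pi x\}$ for $x\in[0,1]$, and $\phi_j(x)=0$ otherwise. For a step process $Z$, define
\begin{align}
\label{eq:transform}
d_j(Z)=n^{-1/2}\int_0^n\phi_j(t/n)\,\rmd Z(t)=-n^{-3/2}\int_0^n\phi_j'(t/n)Z(t)\,\rmd t .
\end{align}
Fix $m\ge q\ge2$, and write $\phi$ and $d(Z)$ for the vectors of the first $m$ components. Let $Q=Q_n$ be an $m\times q$ matrix with orthonormal columns, which may depend on the trading times. The basic choice is the identity matrix. Other choices serve to project out additional regressors. With $D_i=Q^\top d(y_i)$, the least squares slope and its textbook standard error are
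\[
\hat\theta_n^{LF}=\frac{D_2^\top D_1}{|D_2|^2},\qquad \se_n^{LF}=\frac{|D_1-\hat\theta_n^{LF}D_2|}{\sqrt{q-1}\,|D_2|}.
\]

\subsubsection{Inference under any degree of cointegration}

\begin{theorem}
\label{theo:student}
Under Assumptions~\ref{as:eff}, \ref{as:delay} and~\ref{as:small}, $(\hat\theta_n^{LF}-\theta)/\se_n^{LF}$ converges in distribution to Student's law with $q-1$ degrees of freedom.
\end{theorem}

The noise need not be stationary, have a memory parameter, or possess a nondegenerate limit under any normalization. The proof uses the classical fact that a sample correlation has its normal-theory law whenever one of two independent vectors is spherical \citep[Theorem~5.1.1]{Mui}. Here the spherical vector is the regressor. The delays make the regressor and the error dependent, but this dependence vanishes in the limit because every $\phi_j$ is symmetric about $1/2$. Weights with such an orthogonality property were used by \citet{Bie}.

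\begin{corollary}
\label{cor:rates}
Let the assumptions of Theorem~\ref{theo:student} hold, together with one of the following conditions for $i=1,2$:
\begin{enumerate}[(a)]
\item $0<b\le1/2$, $\sup_{t\le n}|U_i(t)|=O_P(n^{1/2-b})$ and $\sum_{k\le N_i(n)}A_{i,k}=O_P(n)$;
\item $1/2<b\le1$, $\sup_{t\le n}|\int_0^t\{U_i(s)-\mu_i\}\,\rmd s|=O_P(n^{3/2-b})$ for some random variable $\mu_i$, and $\sum_{k\le N_i(n)}A_{i,k}^2=O_P(n)$.
\end{enumerate}
Then $\hat\theta_n^{LF}-\theta$ and $\se_n^{LF}$ are $O_P(n^{-b})$.
\end{corollary}

Conditions (a) and (b) follow from the assumptions that \citet{AHHS} make for OLS in the weak case and for their continuously averaged tapered estimator, respectively. The pivotal limit therefore costs nothing in rate relative to those estimators.

\subsubsection{Leverage and long memory in durations}

Suppose that in Example~\ref{ex:LMSD} we have $\eta_k=Y_{k+1}^2-Y_k^2$ and $\cov(Y_0,Y_k)\sim ck^{2H_\tau-2}$ with $H_\tau\in(1/2,3/4)$. \citet{AHHS} showed that the cointegrating error then inherits the long memory of the durations, so that their estimator converges at the rate $n^{3/2-H_\tau}$. The trade counts, however, reveal the component that carries this memory. Put $W_i=\sum_{k\le N_i(n)}\phi'(t_{i,k}/n)\in\mathbb R^m$.

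\begin{corollary}
\label{cor:counts}
Let Assumption~\ref{as:eff} hold in Example~\ref{ex:LMSD}, with $\sum_k\cov^2(Y_{i,0},Y_{i,k})<\infty$ and $\eta_{i,k}=G_i(Y_{i,k+1})-G_i(Y_{i,k})$, where the $G_i$ are unknown measurable functions of polynomial growth. Take $m\ge4$, $q=m-2$ and $Q$ such that $Q^\top W_1=Q^\top W_2=0$. Then the conclusion of Theorem~\ref{theo:student} holds, and $\hat\theta_n^{LF}-\theta$ and $\se_n^{LF}$ are $O_P(n^{-1})$.
\end{corollary}

\subsection{Estimators based on the order of the trades}
\label{sec:TO}

In this subsection $\theta'$ is arbitrary, so the prices need not be cointegrated.

\subsubsection{Exogenous noise}

Let $\mathcal N$ be the sigma-field generated by the trading times, and let $\beta=\sigma_1^2+\esp[\eta_{1,1}^2]$. Under Assumptions~\ref{as:eff}, \ref{as:order} and~\ref{as:linear},
\begin{align}
\label{eq:moments}
\esp[R_k^2\mid\mathcal N]=\beta+\theta^2\sigma_2^2M_k,\qquad \esp[R_kS_k\mid\mathcal N]=\theta\sigma_2^2M_k .
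\end{align}
The second identity is of the type exploited by \citet{HY}. The noise enters \eqref{eq:moments} only through $\beta$, which can be read off the returns with $M_k=0$. Let $K_0$ and $K_1$ be the numbers of indices $k\le N_1(n)$ with $M_k=0$ and $M_k>0$. Put $w_k=-n/K_0$ in the first case and $w_k=n/K_1$ in the second. The \emph{trade order estimator} is
\[
\hat\theta_n^{TO}=\frac{\sum_{k\le N_1(n)}w_kR_k^2}{\sum_{k\le N_1(n)}w_kR_kS_k}.
\]
It has no tuning parameter. To studentize it, let $\hat\beta$ be the average of $R_k^2$ over the indices with $M_k=0$. Split $\{1,\dots,N_1(n)\}$ into consecutive blocks $B$ of length $h$, the last one possibly shorter, where $h\to\infty$ and $h/n\to0$. Define
\[
\se_n^{TO}=\Big|\sum_kw_kR_kS_k\Big|^{-1}\Big[\sum_B\Big\{\sum_{k\in B}w_k\big(R_k^2-\hat\beta-\hat\theta_n^{TO}R_kS_k\big)\Big\}^2\Big]^{1/2}.
\]

\begin{theorem}
\label{theo:order}
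Under Assumptions~\ref{as:eff}, \ref{as:order} and~\ref{as:linear}, for any $\theta'\in\mathbb R$,
\[
\frac{\hat\theta_n^{TO}-\theta}{\se_n^{TO}}\dlim N(0,1)\qquad\text{and}\qquad \se_n^{TO}\asymp_Pn^{-1/2}.
\]
\end{theorem}

Assumptions~\ref{as:small} and~\ref{as:degree} are not needed, so the accumulated noise may itself be a random walk. The theorem also covers the spurious regression model, in which OLS has a random limit.

\subsubsection{Noise with leverage}

Under leverage, $\eta_{1,k}^2$ is correlated with $M_k$ through the duration $\tau_{1,k}$. We remove this effect by subtracting the count over a lagged interval of the same length. Define
\[
\hat\theta_n^{Lag}=\frac{\sum'(M_k-M_k^s)R_k^2}{\sum'(M_k-M_k^s)M_k}\cdot\frac{\sum'M_k^\circ}{\sum'(S_k-S_k^s)R_k}.
\]

\begin{theorem}
\label{theo:leverage}
Under Assumptions~\ref{as:eff} and~\ref{as:leverage}, for any $\theta'\in\mathbb R$, $\hat\theta_n^{Lag}-\theta=O_P(n^{-1/2})$.
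\end{theorem}

By Lemma~\ref{lem:LMSD}, the rate $\sqrt n$ is therefore attained throughout Example~\ref{ex:LMSD}, whatever the memory of the durations, the memory of the noise and the form of the leverage.

\subsection{Adaptive inference for the cointegrating parameter}
\label{sec:adaptive}

We now work in trading time. At $b=1/2$, each octave of low frequencies carries about the same information, and a third estimator is needed to pool many octaves. Let $m_n=\lfloor n^{1/4}\rfloor$ and $\langle a,a'\rangle=\sum_{j\le m_n}a_ja_j'/j$. Inside these brackets, $\phi$ and $d(Z)$ have $m_n$ components. Define
\begin{gather*}
\hat\theta_n^{W}=\frac{\langle d(y_1),d(y_2)\rangle}{\langle d(y_2),d(y_2)\rangle},\qquad \hat z=d(y_1)-\hat\theta_n^Wd(y_2),\\
\se_n^W=\frac1{\langle d(y_2),d(y_2)\rangle}\Big\{\frac1n\sum_{i=1}^2\hat\varsigma_i^2\sum_{k\le N_i(n)}\langle\hat z,\phi(t_{i,k}/n)\rangle^2\Big\}^{1/2}.
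\end{gather*}
Here $\hat\varsigma_2^2=|\sum_kR_kS_k|/(|\hat\theta_n^{TO}|\sum_kM_k)$. The same formula gives $\hat\varsigma_1^2$, with the roles of the assets exchanged in $R_k$, $S_k$ and $M_k$ but not in $\hat\theta_n^{TO}$.

Compute $\hat\theta_n^{LF}$ with a fixed $m\ge2$ and $Q$ the identity, and let $\varrho_n=\se_n^{LF}/\se_n^{TO}$. Set
\[
(\hat\theta_n,\se_n)=\begin{cases}(\hat\theta_n^{TO},\se_n^{TO})&\text{if }\varrho_n>\log n,\\ (\hat\theta_n^{W},\se_n^{W})&\text{if }1/\log n\le\varrho_n\le\log n,\\ (\hat\theta_n^{LF},\se_n^{LF})&\text{if }\varrho_n<1/\log n.\end{cases}
\]
Let $\mathcal C_n$ be the interval $\hat\theta_n\pm\kappa_\alpha\se_n$. Here $\kappa_\alpha$ is the $1-\alpha/2$ quantile of the standard normal law in the first two cases, and of Student's law with $m-1$ degrees of freedom in the third.

\begin{theorem}
\label{theo:adaptive}
Let Assumptions~\ref{as:eff}, \ref{as:delay}, \ref{as:order}, \ref{as:linear} and~\ref{as:degree} hold in trading time. Then, for every $b\in(0,1]$, $\pr(\theta\in\mathcal C_n)\to1-\alpha$. Moreover $\hat\theta_n-\theta$ and the length of $\mathcal C_n$ are $O_P(1/v_n(b))$, with $v_n(b)$ given by~\eqref{eq:rate}.
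\end{theorem}

The procedure uses only the prices and the order of the first $n$ trades. It is thus unaffected by any strictly increasing time deformation common to both assets, even one that depends on the shocks.

\subsection{Minimax rates}
\label{sec:minimax}

Let the trading times be nonrandom, and put $g_b(\omega)=|1-\rme^{\rmi\omega}|^{2b}$. Let $\mathcal P_b$ be the set of cointegrated models that satisfy Assumptions~\ref{as:eff} and~\ref{as:linear} with Gaussian $e_{i,k}$ and $\zeta_{i,k}$, with $\theta,\sigma_1,\sigma_2\in[1/2,2]$, and with $g_b/2\le f_i\le2g_b$. We say that $v_n$ is the \emph{minimax rate} if
\[
\lim_{C\to\infty}\limsup_{n\to\infty}\inf_{\tilde\theta_n}\sup_{\mathcal P_b}\pr(v_n|\tilde\theta_n-\theta|\ge C)=0\quad\text{and}\quad\liminf_{n\to\infty}\inf_{\tilde\theta_n}\sup_{\mathcal P_b}\pr(v_n|\tilde\theta_n-\theta|\ge c)\ge\frac14
\]
for some $c>0$. The infimum is over all measurable functions of the complete record on $[0,n]$.

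\begin{theorem}
\label{theo:minimax}
\begin{enumerate}[(i)]
\item If Assumption~\ref{as:order} holds in trading time, the minimax rate is $v_n(b)$ for every $b\in(0,1]$. The lower bound holds even if $\sigma_1=\sigma_2=1$ and $f_1=f_2=g_b$ are known.
\item If trading is synchronous, that is $t_{1,k}=t_{2,k}=k$, and $0<b<1/2$, the minimax rate is $n^{2b/(1+2b)}$.
\end{enumerate}
\end{theorem}

For $b<1/2$ we have $b<2b/(1+2b)<1/2$. With nonsynchronous trades, ignorance of the noise spectra costs nothing in rate. With synchronous trades it costs a power of $n$. OLS and the tapered estimators are suboptimal in both settings.

\begin{remark}
Our optimality results concern rates, not constants, and Theorem~\ref{theo:leverage} gives a rate but no limit law. The coverage statement of Theorem~\ref{theo:adaptive} is for each fixed model. One can avoid both the selection step and Assumption~\ref{as:degree} by intersecting the intervals of level $1-\alpha/2$ given by Theorems~\ref{theo:student} and~\ref{theo:order}. The asymptotic coverage is then at least $1-\alpha$. Under Assumption~\ref{as:degree} the length is still of optimal order, except for a factor $\sqrt{\log n}$ at $b=1/2$.
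\end{remark}

\section{Proofs}
\label{sec:proofs}

Lemmas~\ref{lem:quad} and~\ref{lem:coef}, used below, are stated and proved in Subsection~\ref{sec:additional}.

\begin{proof}[Proof of Lemma~\ref{lem:LMSD}]
We use the Palm calculus of \citet{BB}, and first consider one asset. Let $\bar Y_p=p^{-1}\sum_{k=1}^pY_k$. Its variance is bounded by a negative power of $p$, so $\pi_p=P^0(\bar Y_p<-1)$ decays faster than any power of $p$. For $a>0$ the function $y\mapsto\log(1+a\rme^y)$ is convex and increasing. On $\{\bar Y_p\ge-1\}$, Jensen's inequality therefore gives
\begin{align}
\label{eq:charfn}
\big|E^0[\rme^{\rmi\omega t_p}\mid Y,\eta]\big|=\prod_{k=1}^p(1+\omega^2\rme^{2\sigma Y_k})^{-1/2}\le(1+\omega^2\rme^{-2\sigma})^{-p/2},
\end{align}
and likewise $E^0[\rme^{-t_p}\mid Y]\le(1+\rme^{-\sigma})^{-p}$. Hence, for each $x$, $P^0(t_p\le x)$ decays faster than any power of $p$.

\emph{Moments.} If $\lambda$ is the intensity, then $\pr(N(1)>p)\le\lambda P^0(t_p\le1)$. So the number of trades in a unit interval has all moments. The same is true of the sum of the $|\eta_k|$ over a unit interval and of the recurrence times, since $\eta_0$ and $\tau_1$ have all moments under $P^0$. By H\"older's inequality, if $T$ and the identically distributed variables $X_j$ have all moments, then so does $\sum_{|j|\le T}|X_j|$, whatever their dependence. Applying this repeatedly, we see that the sum over the trades in a unit interval of any power of the delay, of the length of the current run, or of $\Lambda_k$, is integrable. By stationarity and the ergodic theorem, the corresponding sums over $(0,n]$ are almost surely $O(n)$.

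\emph{Condition (a).} Let $\tilde g(t)=g(t)-g(t+s)$, let $\hat g$ be the Fourier transform of $g$, and let $\mu_k$ stand for $1$ or $\eta_k$. By the formulas of Campbell and Parseval,
\[
\esp\Big[\Big(\sum_k\mu_k\tilde g(t_k)\Big)^2\Big]=\frac\lambda{2\pi}\sum_{p\in\mathbb Z}\int_{\mathbb R}|1-\rme^{\rmi\omega s}|^2|\hat g(\omega)|^2E^0[\mu_0\mu_p\rme^{\rmi\omega t_p}]\,\rmd\omega .
\]
By \eqref{eq:charfn} and stationarity, the last expectation has modulus at most $C(1+\omega^2\rme^{-2\sigma})^{-|p|/2}+C\pi_{|p|}^{1/2}$, where $\pi_0=0$. The sum of these bounds over $p$ is at most $C(1+\omega^{-2})$. Since $|1-\rme^{\rmi\omega s}|^2(1+\omega^{-2})$ is bounded, (a) follows.

\emph{Ergodicity.} The stationary process is generated by the flow built over the ergodic shift $\vartheta$ of $\{(\epsilon_k,Y_k)\}$ with roof function $\tau_1$. An eigenfrequency $\omega\ne0$ of this flow would give a variable $F$ with $|F|=1$ and $F\circ\vartheta^p=\rme^{\rmi\omega t_p}F$. Then $E^0[F\,\overline{F\circ\vartheta^p}\,\rme^{\rmi\omega t_p}]=1$ for all $p$. Approximate $F$ within $1/4$ in $L^1$ by a function of the coordinates $|k|\le l$ that is bounded by one. For this function, integration over the $\epsilon_k$ with $l<k<p-l$ and \eqref{eq:charfn} show that the expectation tends to zero, which is a contradiction. So each flow is weakly mixing, and the independent pair $(N_1,N_2)$ is ergodic.

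Ties have probability zero, and Assumption~\ref{as:delay} follows on both time scales from the ergodic theorem. Also $K_0/n$, $n^{-1}\sum'M_k^\circ$ and $n^{-1}\sum'(M_k-M_k^s)M_k$ converge to constants. Given $N_1$, the variables $M_k$ and $M_k^s$ have the same law. The last limit is thus $\lambda_1/2$ times the mean of $(M_k-M_k^s)^2$ under the Palm measure of $N_1$. All three limits are positive, because any finite set of durations has an everywhere positive joint density.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:student} and Corollaries~\ref{cor:rates} and~\ref{cor:counts}}

Put $\tilde e_{1,k}=e_{1,k}/\theta$ and $\tilde e_{2,k}=e_{2,k}$, with variances $\varsigma_1^2$ and $\varsigma_2^2$. Let $c_{i,k}=\phi(t_{i,k}^*/n)-\phi(t_{i,k}/n)$ and
\[
x=n^{-1/2}\sum_{i,k}\phi(t_{i,k}/n)\tilde e_{i,k},\qquad r_i=n^{-1/2}\sum_kc_{i,k}\tilde e_{i,k},\qquad u=d(U_1)-\theta d(U_2).
\]
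Then \eqref{eq:P1} and \eqref{eq:P2} give
\begin{align}
\label{eq:decomp}
d(y_2)=x+r_1+d(U_2),\qquad z:=d(y_1)-\theta d(y_2)=\theta(r_2-r_1)+u .
\end{align}
Since $\phi$ is bounded and Lipschitz,
\begin{align}
\label{eq:r}
\esp[|r_i|^2\mid\mathcal N]\le\frac Cn\sum_{k\le N_i(n)}\min(A_{i,k}^2/n^2,1).
\end{align}

\begin{proof}[Proof of Theorem~\ref{theo:student}]
Let $\gamma_n$ be the angle between $D_2$ and $Q^\top z$. Then
\begin{align}
\label{eq:angle}
\hat\theta_n^{LF}-\theta=\frac{|Q^\top z|}{|D_2|}\cos\gamma_n,\qquad\se_n^{LF}=\frac{|Q^\top z|}{|D_2|}\,\frac{\sin\gamma_n}{\sqrt{q-1}} .
\end{align}
Let $\gamma$ be the angle between a standard Gaussian vector in $\mathbb R^q$ and a fixed direction. Since $\sqrt{q-1}\cot\gamma$ has the stated Student law, it suffices to prove that $\gamma_n\dlim\gamma$.

Choose $L$, not an atom of $\nu_1+\nu_2$, so large that $(\nu_1+\nu_2)(0,L]>0$. Let $\mathcal I=\{(i,k):t_{i,k}\le n-L,\ A_{i,k}\le L\}$ and
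\[
x^L=n^{-1/2}\sum_{\mathcal I}\phi(t_{i,k}/n)\tilde e_{i,k},\qquad \rho^L=\theta n^{-1/2}\sum_{\mathcal I}(-1)^i\,nc_{i,k}\,\tilde e_{i,k}.
\]
Condition on $\mathcal N$. Uniformly on $\mathcal I$, $nc_{i,k}=A_{i,k}\phi'(t_{i,k}/n)+O(1/n)$. By Assumption~\ref{as:delay}, the measure $n^{-1}\sum_{k\le N_i(n)}\delta_{(t_{i,k}/n,A_{i,k})}$ converges weakly to the product of Lebesgue measure on $[0,1]$ and $\nu_i$. All the coefficients in $x^L$ and $\rho^L$ are $O(n^{-1/2})$. By Lindeberg's theorem, $(x^L,\rho^L)$ has a centered Gaussian limit, whose two components have the positive definite covariance matrices
\[
\sum_i\varsigma_i^2\nu_i[0,L]\;I_m\qquad\text{and}\qquad\theta^2\sum_i\varsigma_i^2\int_{[0,L]}a^2\,\nu_i(\rmd a)\int_0^1\phi'\phi'^\top .
\]
Their cross-covariance is a multiple of $\int_0^1\phi\,\phi'^\top$. This integral is zero, because $\phi(1-x)=\phi(x)$ and $\phi'(1-x)=-\phi'(x)$. The two components are therefore independent.

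Let $\{a_n\}$ be any sequence in $\mathbb R^q$. Every subsequence has a further subsequence along which $Q_n$ converges and either $a_n$ converges, or $|a_n|\to\infty$ and $a_n/|a_n|$ converges. Along it, the directions of $Q^\top x^L$ and $Q^\top\rho^L+a_n$ converge jointly to independent limits, the first of which is uniform on the sphere. So the angle between $Q^\top x^L$ and $Q^\top\rho^L+a$ converges in law to $\gamma$, uniformly in $a\in\mathbb R^q$.

By \eqref{eq:decomp}, $nz-\rho^L$ is a function of the trading times, the noise and the efficient shocks outside $\mathcal I$. Given $\mathcal N$, it is independent of $(x^L,\rho^L)$. Conditioning on it, we conclude that the angle between $Q^\top x^L$ and $Q^\top z$ converges in law to $\gamma$.

It remains to replace $x^L$ by $d(y_2)$. We have $r_1\plim0$ by \eqref{eq:r} and Assumption~\ref{as:delay}, and $d(U_2)\plim0$ by \eqref{eq:transform} and Assumption~\ref{as:small}. Also
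\[
\limsup_{n\to\infty}\esp[|x-x^L|^2\mid\mathcal N]\le C(\nu_1+\nu_2)(L,\infty),
\]
while the limiting variance of $x^L$ increases with $L$. Hence the difference between the directions of $D_2$ and $Q^\top x^L$ tends to zero in probability as $n\to\infty$ and then $L\to\infty$. This proves that $\gamma_n\dlim\gamma$.
\end{proof}

Assumption~\ref{as:small} was used only to obtain $d(U_2)\plim0$. The proof also shows that $|D_2|\asymp_P1$. Thus \eqref{eq:angle} gives
\begin{align}
\label{eq:size}
\hat\theta_n^{LF}-\theta=O_P(|Q^\top z|),\qquad \se_n^{LF}\asymp_P|Q^\top z| .
\end{align}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
By \eqref{eq:r}, $r_i$ is $O_P(n^{-1/2})$ under (a) and $O_P(n^{-1})$ under (b). Under (a), \eqref{eq:transform} gives $d(U_i)=O_P(n^{-b})$ directly. Under (b), the same bound follows from $\int_0^1\phi'=0$ and one more integration by parts. Now apply \eqref{eq:decomp} and \eqref{eq:size}.
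\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:counts}]
We omit the index $i$. The law of $\{(\epsilon_k,Y_k)\}$ under $\pr$ is absolutely continuous with respect to its law under $P^0$, so bounds in probability may be proved under $P^0$. With $\xi_k=G(Y_{k+1})$ we have $U(t)=\xi_{N(t)}-\xi_0$, and Assumption~\ref{as:small} holds because $\xi_0$ has finite variance. By Lemma~\ref{lem:LMSD}, Theorem~\ref{theo:student} applies and $r_1,r_2=O_P(n^{-1})$. By \eqref{eq:size}, it remains to show that $Q^\top d(U)=O_P(n^{-1})$. Define
\[
\mu=\frac{E^0[Y_0\rme^{\sigma Y_0}G(Y_0)]}{E^0[Y_0\rme^{\sigma Y_0}]},\qquad\kappa=E^0[\rme^{\sigma Y_0}\{G(Y_0)-\mu\}],\qquad F(y)=\rme^{\sigma y}\{G(y)-\mu\}-\kappa .
\]
Then $E^0[F(Y_0)]=E^0[Y_0F(Y_0)]=0$, so $F$ has Hermite rank at least 2. Let $\Gamma(t)=\int_0^t\{\xi_{N(s)}-\mu\}\,\rmd s-\kappa N(t)$. For $k\ge2$,
\[
\Gamma(t_k)-\Gamma(t_{k-1})=(\epsilon_k-1)\rme^{\sigma Y_k}\{G(Y_k)-\mu\}+F(Y_k).
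\]
The first term is a square integrable stationary martingale difference. For the second we use the functional Breuer--Major theorem of \citet{NN}: if $F(Y_0)$ is centered, has a moment of order greater than 2 and has Hermite rank $l$, and $\sum_k|\cov(Y_0,Y_k)|^l<\infty$, then $n^{-1/2}\sum_{k\le n\cdot}F(Y_k)$ converges weakly in $\mathcal D([0,1])$. So for both terms, the maximum of the first $n$ partial sums is $O_P(\sqrt n)$.

Between $t_{k-1}$ and $t_k$, $\Gamma$ varies by at most $\tau_k|G(Y_k)-\mu|+|\kappa|$, and the maximum of $n$ such terms is $o_P(\sqrt n)$. Hence $\sup_{t\le n}|\Gamma(t)|=O_P(\sqrt n)$. Finally, by \eqref{eq:transform} and $\int_0^1\phi'=0$,
\[
d(U)=-n^{-3/2}\int_0^n\phi'(t/n)\,\rmd\Gamma(t)-n^{-3/2}\kappa W .
\]
The first term is $O_P(n^{-1})$ by integration by parts, and $Q^\top W=0$.
\end{proof}

\subsection{Proof of Theorems~\ref{theo:order} and~\ref{theo:leverage}}

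Let $I_k$ be the set of $l$ such that $t_{2,l}\in(t_{1,k-1},t_{1,k}]$, and $J_k$ the set of $j$ such that $t^*_{1,j}\in(t_{1,k-1},t_{1,k}]$. The $I_k$ are disjoint, and so are the $J_k$. In the absence of ties, each of these sets is empty or indexes a run, every $j\in J_k$ satisfies $j<k$, and
\begin{align}
\label{eq:returns}
R_k=e_{1,k}+\eta_{1,k}+\theta\sum_{l\in I_k}e_{2,l},\qquad S_k=\sum_{l\in I_k}(e_{2,l}+\eta_{2,l})+\theta'\sum_{j\in J_k}e_{1,j}.
\end{align}
Since $|I_k|=M_k$, this proves \eqref{eq:moments}.

\begin{proof}[Proof of Theorem~\ref{theo:order}]
We condition on $\mathcal N$ throughout, and sums run over $k\le N_1(n)$. Put $\ell_k=1+|I_k|+|J_k|$. By Assumption~\ref{as:order}, $\sum\ell_k^3=O(n)$. By H\"older's inequality,
\begin{align}
\label{eq:holder}
\text{any $p$ runs contain at most $Cp^{2/3}n^{1/3}$ of the trades in $(0,n]$.}
\end{align}
In particular there are at least $cn$ runs. So $K_0$ and $K_1$ are of exact order $n$, and $c\le|w_k|\le C$.

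\emph{The rate.} Let $\psi_k=R_k^2-\theta R_kS_k-\beta$, which is centered by \eqref{eq:moments}, and let $H_n=\sum w_kR_kS_k$. Since $\sum w_k=0$,
\[
\hat\theta_n^{TO}-\theta=H_n^{-1}\sum w_k\psi_k .
\]
The $f_i$ are bounded, so \eqref{eq:returns} shows that $\sum c_kR_k$ and $\sum c_kS_k$ have variance at most $C\sum c_k^2\ell_k$ for all real $c_k$. Lemma~\ref{lem:quad} yields
\begin{align}
\label{eq:varbound}
\var\Big(\sum c_k\psi_k\Big)+\var\Big(\sum c_kR_kS_k\Big)\le C\sum c_k^2\ell_k^2 .
\end{align}
The mean of $H_n$ is $\theta\sigma_2^2n\sum M_k/K_1$, which is of exact order $n$, and its variance is $O(n)$. Also $V_n:=\var(\sum w_k\psi_k)=O(n)$. Hence $\hat\theta_n^{TO}-\theta=O_P(n^{-1/2})$. As $S_k=0$ when $M_k=0$, \eqref{eq:varbound} also gives $\hat\beta-\beta=O_P(n^{-1/2})$.

For $l\in I_k$, the product $e_{1,k}e_{2,l}$ has coefficient $\theta w_k$ in the quadratic form $\sum w_j\psi_j$, and it is uncorrelated with every other monomial. Thus $V_n\ge\theta^2\sigma_1^2\sigma_2^2\sum w_k^2M_k\ge cn$.

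\emph{An approximation.} Fix $\delta>0$. We claim that there are a centered, uniformly bounded sequence $\{\tilde\psi_k\}$, which is $L$-dependent for some $L$, and numbers $\delta_k\geq0$ such that, for large $n$ and all real $c_k$,
\begin{align}
\label{eq:approx}
\var\Big(\sum c_k(\psi_k-\tilde\psi_k)\Big)\le\sum c_k^2\delta_k,\qquad\sum\delta_k\le\delta n .
\end{align}
We modify $\psi_k$ in three steps. Each causes an error of the form \eqref{eq:approx} with an arbitrarily small $\delta$.

First, replace each $a_i$ by a Fej\'er mean, of degree $p$ say, that is uniformly within $\varepsilon$ of $a_i$, and recenter. By Lemma~\ref{lem:quad}, the error satisfies the first bound in \eqref{eq:approx} with $\delta_k=C\varepsilon^2\ell_k^2$.

Second, call $k$ good if the run containing $t_{1,k}$ has at least $2p+2$ predecessors, and if this run and the $2p+2$ runs on each side of it have length at most $\bar\ell$. Set the variable to zero when $k$ is not good. At most $Cn/\bar\ell^3$ runs in $(0,n]$ are longer than $\bar\ell$. For large $n$, the bad indices thus lie in at most $C(p+1)n/\bar\ell^3$ runs. By \eqref{eq:holder}, their number is an arbitrarily small multiple of $n$ if $\bar\ell$ is large. By H\"older's inequality, so is the sum of $\ell_k^2$ over the bad indices, and \eqref{eq:varbound} for the modified sequence bounds the error. For good $k$, the variable involves only those $e_{i,j}$ and $\zeta_{i,j}$ for which $t_{i,j}$ is within $(2p+3)\bar\ell$ trades of $t_{1,k}$. The sequence is now $L$-dependent with $L=2(2p+3)\bar\ell$.

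Third, the variables now have finitely many possible laws, indexed by $|I_k|,|J_k|\le\bar\ell$, each with finite variance. Truncate them at a high level and recenter. The errors are $L$-dependent with uniformly small variances. This proves \eqref{eq:approx}.

\emph{The limit law.} Let $T_B=\sum_{k\in B}w_k\psi_k$, and define $\tilde T_B$ in the same way from $\tilde\psi_k$. By \eqref{eq:approx}, both $\esp[\{\sum_B(T_B-\tilde T_B)\}^2]$ and $\sum_B\esp[(T_B-\tilde T_B)^2]$ are at most $C\delta n$. For small $\delta$, $\sum_B\tilde T_B$ is a sum of $O(n)$ bounded $L$-dependent variables, with variance at least $cn$. After standardization it is therefore asymptotically normal \citep{Orey}. Boundedness and $L$-dependence also give
\[
\sum_B\esp[\tilde T_B^2]=\var\Big(\sum_B\tilde T_B\Big)+O(n/h),\qquad\var\Big(\sum_B\tilde T_B^2\Big)=O(nh).
\]
Letting $n\to\infty$ and then $\delta\to0$, we obtain $V_n^{-1/2}\sum_BT_B\dlim N(0,1)$ and $V_n^{-1}\sum_BT_B^2\plim1$. Finally, let $\hat T_B$ be the block sums that appear in $\se_n^{TO}$. By the Cauchy--Schwarz inequality and $\esp[R_k^2S_k^2]\le C\ell_k^2$,
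\[
\sum_B(\hat T_B-T_B)^2\le Ch\{(\hat\beta-\beta)^2+(\hat\theta_n^{TO}-\theta)^2\}\sum(1+R_k^2S_k^2)=O_P(h)=o_P(n).
\]
Thus $\se_n^{TO}=V_n^{1/2}|H_n|^{-1}\{1+o_P(1)\}$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:leverage}]
Let $\mathcal H$ be the sigma-field generated by $N_1,N_2,\eta_1,\eta_2$. Each of $R_k$, $S_k$ and $S_k^s$ is the sum of an $\mathcal H$-measurable term bounded by $\Lambda_k$ and a linear form in at most $\Lambda_k$ efficient shocks. Within each of these three sequences, different indices involve different efficient shocks. Let $\{Z_k\}$ be any one of the sequences, and let $c_k$ be $\mathcal H$-measurable with $|c_k|\le\Lambda_k$. Lemma~\ref{lem:quad} for the quadratic part and a direct computation for the linear part give
\[
\var\Big({\sum}'c_kR_kZ_k\,\Big|\,\mathcal H\Big)\le C{\sum}'c_k^2\Lambda_k^3=O_P(n).
\]
Such sums thus differ from their conditional means by $O_P(\sqrt n)$. The shock $e_{1,k}$ enters neither $S_k$ nor $S_k^s$. Of the shocks of Asset 2, $R_k$ shares $M_k$ with $S_k$ and $M_k-M_k^\circ$ with $S_k^s$. Therefore, up to terms that are $O_P(\sqrt n)$,
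\begin{align*}
{\sum}'(M_k-M_k^s)R_k^2&=\theta^2\sigma_2^2{\sum}'(M_k-M_k^s)M_k+{\sum}'(\sigma_1^2+\eta_{1,k}^2)(\Delta_kN_2-\Delta_k^sN_2),\\
{\sum}'(S_k-S_k^s)R_k&=\theta\sigma_2^2{\sum}'M_k^\circ+{\sum}'\eta_{1,k}(\Delta_kU_2-\Delta_k^sU_2).
\end{align*}
The last sum in each line has the form $\int\{g(t)-g(t+s)\}\,\rmd Z(t)$, where $g$ equals $\sigma_1^2+\eta_{1,k}^2$ or $\eta_{1,k}$ on $(t_{1,k-1},t_{1,k}]$. The function $g$ depends only on $(N_1,\eta_1)$, and so is independent of $Z$. By Assumption~\ref{as:leverage}(a) and (c), the second moment of this sum given $(N_1,\eta_1)$ is at most $C\sum'\tau_{1,k}(1+\eta_{1,k}^4)=O_P(n)$. By (b), the two factors of $\hat\theta_n^{Lag}$ are then $\theta^2\sigma_2^2+O_P(n^{-1/2})$ and $\{\theta\sigma_2^2+O_P(n^{-1/2})\}^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:adaptive}}

We condition on $\mathcal N$ and use the notation of \eqref{eq:decomp}. By Lemma~\ref{lem:coef}, $d(U_2)\plim0$ for fixed $m$, so the conclusion of Theorem~\ref{theo:student} and \eqref{eq:size} hold. The same lemma gives $|z|=O_P(n^{-b})$ for every $b$, and $|z|\asymp_Pn^{-b}$ for $b\le1/2$. By Theorem~\ref{theo:order}, $\varrho_n\asymp_Pn^{1/2-b}$ if $b\le1/2$, and $\varrho_n=O_P(n^{1/2-b})$ if $b>1/2$. With probability tending to one, the procedure thus selects $\hat\theta_n^{TO}$, $\hat\theta_n^W$ or $\hat\theta_n^{LF}$ according as $b<1/2$, $b=1/2$ or $b>1/2$. This proves the theorem for $b\ne1/2$.

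Let now $b=1/2$, and let all vectors have $m_n$ components. In trading time there is one trade at each integer, and
\begin{align}
\label{eq:ortho}
\frac1n\sum_{t=1}^n\phi_j(t/n)\phi_l(t/n)=\mathbf 1_{\{j=l\}},\qquad 1\le j,l\le n/2 .
\end{align}
So the eigenvalues of the covariance matrix of $x$ lie between $\min_i\varsigma_i^2$ and $\max_i\varsigma_i^2$. For nonrandom $a$, define
\[
\|a\|^2=\var\langle a,x\rangle=\frac1n\sum_i\varsigma_i^2\sum_{k\le N_i(n)}\langle a,\phi(t_{i,k}/n)\rangle^2 .
\]
This lies between two constant multiples of $\sum_ja_j^2/j^2$.

The variable $\langle x,x\rangle$ has mean of exact order $\log n$, and bounded variance by Lemma~\ref{lem:quad}. By Lemma~\ref{lem:coef}, the $j$th components of $z$ and of $d(y_2)-x$ have second moments $O(j/n)$, and that of $z-u$ has second moment $O(j^2/n^2)$. The Cauchy--Schwarz inequality now gives
\begin{align}
\label{eq:boundary}
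\langle d(y_2),d(y_2)\rangle\asymp_P\log n,\qquad\esp\big|\langle z,d(y_2)\rangle-\langle u,x\rangle\big|\le\frac{Cm_n}n,\qquad\esp\|u\|^2\le\frac{C\log n}n .
\end{align}
Moreover $\|u\|\ge c|u_1|$, so $1/\|u\|=O_P(\sqrt n)$ by Lemma~\ref{lem:coef}.

The vectors $u$ and $x$ are independent. Given $u$, the variable $\langle u,x\rangle/\|u\|$ is a linear form in the efficient shocks with variance one and coefficients bounded by $C(m_n/n)^{1/2}$. It is therefore asymptotically standard normal. Since $m_n/n=o_P(\|u\|)$, we obtain
\[
\frac{\langle d(y_2),d(y_2)\rangle}{\|u\|}(\hat\theta_n^W-\theta)=\frac{\langle z,d(y_2)\rangle}{\|u\|}\dlim N(0,1).
\]
In particular $\hat\theta_n^W-\theta=O_P(\|u\|/\log n)=O_P((n\log n)^{-1/2})$. As $\|d(y_2)\|=O_P(1)$,
\[
\|\hat z-u\|\le\|z-u\|+|\hat\theta_n^W-\theta|\,\|d(y_2)\|=O_P(\sqrt{m_n}/n)+O_P(\|u\|/\log n)=o_P(\|u\|).
\]
Finally, $\hat\varsigma_2^2\plim\varsigma_2^2$ by \eqref{eq:moments} and \eqref{eq:varbound}. Exchanging the assets and using $\theta'\sigma_1^2=\theta\varsigma_1^2$, we get $\hat\varsigma_1^2\plim\varsigma_1^2$ in the same way. Hence $\se_n^W=\|u\|\{1+o_P(1)\}/\langle d(y_2),d(y_2)\rangle$, which completes the proof. \qed

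\subsection{Proof of Theorem~\ref{theo:minimax}}

\emph{Upper bounds.} In case (i), the moment bounds \eqref{eq:varbound} and \eqref{eq:coef} hold with constants that are uniform over $\mathcal P_b$. For $b<1/2$, Chebyshev's inequality shows that $\hat\theta_n^{TO}$ attains the rate uniformly. For $b=1/2$, the bounds \eqref{eq:boundary} and the identity $\esp[\langle u,x\rangle^2]=\esp\|u\|^2$ do the same for $\hat\theta_n^W$. For $b>1/2$ we use $|\hat\theta_n^{LF}-\theta|\le|z|/|d(y_2)|$. Here $z$ and $d(y_2)-x$ are $O(n^{-b})$ in $L^2$, and $x$ is Gaussian with covariance at least $cI_m$ by \eqref{eq:ortho}.

In case (ii), we use $\hat\theta_n^{LF}$ with $m=\lfloor n^{2b/(1+2b)}\rfloor$ and $Q$ the identity. Now $r_1=r_2=0$, and $x$ is $N(0,(\varsigma_1^2+\varsigma_2^2)I_m)$ and independent of the noise. By Lemma~\ref{lem:coef}, $\esp|d(U_i)|^2\le Cm(m/n)^{2b}\le C$. So $z^\top d(y_2)=u^\top x+u^\top d(U_2)=O_P(1)$ and $|d(y_2)|^2\asymp_Pm$, uniformly over $\mathcal P_b$. The error is $O_P(1/m)$.

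\medskip
For the lower bounds we use Le Cam's two-point method \citep[Chapter~2]{Tsy}. Suppose that two models in $\mathcal P_b$, with $\theta=1$ and $\theta=1+\delta$, are within Kullback--Leibler divergence $1/2$ of each other. By Pinsker's inequality their total variation distance is at most $1/2$. Under one of them, any estimator then errs by at least $\delta/2$ with probability at least $1/4$.

\medskip
\emph{Lower bound in case (i).} Take $\sigma_1=\sigma_2=1$ and $\eta_i=(1-\mathsf B)^b\zeta_i$, where $\mathsf B$ is the backshift operator, so that $f_i=g_b$. The divergence can only increase if we also observe all the efficient shocks and the $\zeta_{i,k}$ with $k\le0$. The law of these variables does not depend on $\theta$. Given them, the returns of the two assets are independent.

Let $E_k=\sum_{l\in I_k}e_{2,l}$. By \eqref{eq:returns}, the vector of returns of Asset 1 equals $\theta E+\mathsf L(\zeta_{1,k})_{1\le k\le N_1(n)}$ plus a known vector. Here $\mathsf L$ is a lower triangular Toeplitz matrix, and the entries of $\mathsf L^{-1}$ are the coefficients $\varpi_j=O((1+j)^{b-1})$ of $(1-z)^{-b}$. The $E_k$ are independent and centered, with variances $M_k$ whose sum is at most $n$. The contribution of Asset 1 to the divergence is therefore
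\[
\frac{\delta^2}2\esp|\mathsf L^{-1}E|^2\le\frac{\delta^2n}2\sum_{j=0}^{n}\varpi_j^2\le C\delta^2v_n^2(b).
\]
The same bound holds for Asset 2, since $|(1+\delta)^{-1}-1|\le\delta$. Take $\delta=c/v_n(b)$ with $c$ small.

\medskip
\emph{Lower bound in case (ii).} Write $g=g_b$, and take $\sigma_1^2=\theta/2$ and $\sigma_2^2=1/(2\theta)$. The pair of returns is a stationary Gaussian sequence, and $2\pi$ times its spectral density matrix is
\[
\begin{pmatrix}\theta+f_1&1\\1&\theta^{-1}+f_2\end{pmatrix}.
\]
In the first model, let $\theta=1$ and $f_1=f_2=g$. In the second, let $\theta=1+\delta$, $f_1=g-\delta\chi$ and $f_2=g+\delta\chi/(1+\delta)$, where $\chi=\min\{1,g/(2\delta)\}$. With $a_i=\sqrt{f_i}$, both models belong to $\mathcal P_b$ for $\delta\le1$. Their matrices differ by $(1-\chi)\,\mathrm{diag}(\delta,-\delta/(1+\delta))$. This vanishes where $g\geq2\delta$: at those frequencies the noise hides the change in $\theta$.

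Let $T(f)$ be the $n\times n$ matrix with entries $(2\pi)^{-1}\int_{-\pi}^\pi f(\omega)\rme^{\rmi(j-k)\omega}\,\rmd\omega$. Put $G=T(g)$ and $\Pi=T(1-\chi)$, so that $0\le\Pi\le I$. Replace the two return series by their sum and their difference, divided by $\sqrt2$. The covariance matrices of the two models then satisfy
\[
\Sigma_0=\begin{pmatrix}2I+G&0\\0&G\end{pmatrix},\qquad\Sigma_1-\Sigma_0=\begin{pmatrix}\alpha_1\Pi&\alpha_2\Pi\\\alpha_2\Pi&\alpha_1\Pi\end{pmatrix},
\]
with $\alpha_1=\delta^2/\{2(1+\delta)\}$ and $\alpha_2=\delta-\alpha_1$. Let $\kappa=\delta^2\tr(G^{-1}\Pi)$ and $\Psi=\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}$. Each diagonal block of $\Psi$ is positive semidefinite with trace at most $\kappa$. Each off-diagonal block has squared Frobenius norm at most $\delta^2\tr(G^{-1}\Pi^2)/2\le\kappa/2$. Hence $\tr\Psi^2\le2\kappa^2+\kappa$.

Since $b<1/2$, the function $1/g$ is integrable. The matrix $\big(\begin{smallmatrix}T(g)&I\\I&T(1/g)\end{smallmatrix}\big)$ is positive semidefinite because its symbol is, and so $G^{-1}\le T(1/g)$. Using $1/g\le g^{-1}\mathbf1_{\{g<2\delta\}}+(2\delta)^{-1}$ and $\Pi\le I$, we get
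\[
\tr(G^{-1}\Pi)\le\tr\,T(g^{-1}\mathbf1_{\{g<2\delta\}})+\frac{\tr\,\Pi}{2\delta}\le\frac n{2\pi}\int_{\{g<2\delta\}}\Big(\frac1g+\frac1{2\delta}\Big)\le Cn\delta^{1/(2b)-1}.
\]
Thus $\kappa\le Cn\delta^{1+1/(2b)}$. For $\delta=cn^{-2b/(1+2b)}$ with $c$ small, we have $\tr\Psi^2\le1/4$. The divergence $\{\tr\Psi-\log\det(I+\Psi)\}/2$ is then at most $\tr\Psi^2/2\le1/8$. \qed

\subsection{Additional Lemmas}
\label{sec:additional}

\begin{lemma}
\label{lem:quad}
Let $\{X_p\}$ be independent centered variables with unit variances and fourth moments at most $\mu_4$. Let $\{Z_k\}$ and $\{Z_k'\}$ be finite sequences in their closed linear span, and let $\ell_k>0$. Suppose that for all real $c_k$, $\var(\sum c_kZ_k)\le C_1\sum c_k^2\ell_k$ and $\var(\sum c_kZ_k')\le C_2\sum c_k^2\ell_k$. Then
\[
\var\Big(\sum c_kZ_kZ_k'\Big)\le(\mu_4+2)C_1C_2\sum c_k^2\ell_k^2 .
\]
\end{lemma}

\begin{proof}
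Let $\mathsf Z$ and $\mathsf Z'$ be the matrices whose $k$th columns are the coefficients of $Z_k/\sqrt{\ell_k}$ and $Z_k'/\sqrt{\ell_k}$. Their operator norms are at most $\sqrt{C_1}$ and $\sqrt{C_2}$. The sum is the quadratic form in $\{X_p\}$ with matrix $(\alpha_{pq})=\mathsf Z\,\mathrm{diag}(c_k\ell_k)\,\mathsf Z'^\top$, and $\sum\alpha_{pq}^2\le C_1C_2\sum c_k^2\ell_k^2$. Its variance is $\sum_p\alpha_{pp}^2\var(X_p^2)+\sum_{p<q}(\alpha_{pq}+\alpha_{qp})^2$.
\end{proof}

\begin{lemma}
\label{lem:coef}
Let Assumptions~\ref{as:eff}, \ref{as:order}, \ref{as:linear} and~\ref{as:degree} hold in trading time, and condition on $\mathcal N$. Let $r_{i,j}$ and $u_j$ be the $j$th components of $r_i$ and $u$. For large $n$ and all $j\geq1$,
\begin{align}
\label{eq:coef}
\esp[d_j(U_i)^2]\le C(j/n)^{2b},\qquad\esp[r_{i,j}^2]\le C(j/n)^2 .
\end{align}
If $b\le1/2$, then $1/|u_1|=O_P(n^b)$. The bounds \eqref{eq:coef} also hold if Assumption~\ref{as:order} is replaced by $t_{1,k}=t_{2,k}=k$.
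\end{lemma}

\begin{proof}
The function $\phi_j$ has Lipschitz constant at most $Cj$ and vanishes beyond $1$. A delay, truncated at time $n$, is at most the length of the run in which it starts. Hence $\esp[r_{i,j}^2]$ is at most $Cj^2n^{-3}$ times the sum of the cubes of the run lengths. This gives the second bound.

Let $g_k=\phi_j(t_{i,k}/n)$ for $k\ge0$ and $g_k=0$ for $k<0$. Put $\hat g(\omega)=\sum_kg_k\rme^{\rmi k\omega}$. Each duration exceeds one by the length of the intervening run of the other asset, if there is one. Therefore $\sum g_k^2\le2n$ and $\sum(g_k-g_{k-1})^2\le Cj^2/n$. By H\"older's inequality and Parseval's identity,
\[
\esp[d_j(U_i)^2]=\frac1{2\pi n}\int_{-\pi}^\pi|\hat g|^2f_i\le\frac Cn\Big(\sum g_k^2\Big)^{1-b}\Big(\sum(g_k-g_{k-1})^2\Big)^b\le C(j/n)^{2b}.
\]
In the synchronous case all durations equal one and all delays vanish, so the same argument applies.

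Now let $j=1$, so that $g_k\ge0$. By \eqref{eq:holder}, the interval $[n/4,3n/4]$ meets at least $cn$ runs. Thus $\sum g_k\ge cn$ for both assets. For $|\omega|\le1/n$ we have $|\hat g(\omega)|\ge\cos(1)\sum g_k$, and so
\[
\var(u_1)\ge cn\int_0^{1/n}(f_1+f_2)\ge cn^{-2b}.
\]
The variable $u_1$ is a linear form in the $\zeta_{i,l}$. Each of its coefficients is bounded by
\[
Cn^{-1/2}\int_{-\pi}^\pi|\hat g|f_i^{1/2}\le Cn^{-1/2}\int_{-\pi}^\pi|(1-\rme^{\rmi\omega})\hat g(\omega)|\,|\omega|^{b-1}\,\rmd\omega .
\]
The function $(1-\rme^{\rmi\omega})\hat g(\omega)$ is bounded by the total variation of $\phi_1$, and it tends to zero in $L^2$. The last integral therefore tends to zero. For $b\le1/2$, the largest coefficient is thus negligible relative to $\var(u_1)^{1/2}$. By Lindeberg's theorem, $u_1/\var(u_1)^{1/2}\dlim N(0,1)$, and the claim follows.
\end{proof}

\begin{thebibliography}{99}

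\bibitem[Aue et~al.(2014)]{AHHS} Aue, A., Horv\'ath, L., Hurvich, C.~M. and Soulier, P. (2014). Limit laws in transaction-level asset price models. \emph{Econometric Theory} 30, 536--579. Preprint arXiv:1104.0841.

\bibitem[Baccelli and Br\'emaud(2003)]{BB} Baccelli, F. and Br\'emaud, P. (2003). \emph{Elements of Queueing Theory}, 2nd ed. Springer.

\bibitem[Bierens(1997)]{Bie} Bierens, H.~J. (1997). Nonparametric cointegration analysis. \emph{Journal of Econometrics} 77, 379--404.

\bibitem[Cao et~al.(2017)]{CHS} Cao, W., Hurvich, C.~M. and Soulier, P. (2017). Drift in transaction-level asset price models. \emph{Journal of Time Series Analysis} 38, 769--790.

\bibitem[Chen and Hurvich(2003)]{CH03} Chen, W.~W. and Hurvich, C.~M. (2003). Estimating fractional cointegration in the presence of polynomial trends. \emph{Journal of Econometrics} 117, 95--121.

\bibitem[Hayashi and Yoshida(2005)]{HY} Hayashi, T. and Yoshida, N. (2005). On covariance estimation of non-synchronously observed diffusion processes. \emph{Bernoulli} 11, 359--379.

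\bibitem[Hualde and Iacone(2019)]{HI19} Hualde, J. and Iacone, F. (2019). Fixed bandwidth inference for fractional cointegration. \emph{Journal of Time Series Analysis} 40, 544--572.

\bibitem[Hualde and Robinson(2007)]{HR07} Hualde, J. and Robinson, P.~M. (2007). Root-$n$-consistent estimation of weak fractional cointegration. \emph{Journal of Econometrics} 140, 450--484.

\bibitem[Hualde and Robinson(2010)]{HR10} Hualde, J. and Robinson, P.~M. (2010). Semiparametric inference in multivariate fractionally cointegrated systems. \emph{Journal of Econometrics} 157, 492--511.

\bibitem[Hurvich and Wang(2009)]{HW09} Hurvich, C.~M. and Wang, Y. (2009). A pure-jump transaction-level price model yielding cointegration, leverage, and nonsynchronous trading effects. Working paper SOR-2009-1, New York University.

\bibitem[Hurvich and Wang(2010)]{HW10} Hurvich, C.~M. and Wang, Y. (2010). A pure-jump transaction-level price model yielding cointegration. \emph{Journal of Business \& Economic Statistics} 28, 539--558.

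\bibitem[Hwang and Sun(2018)]{HS18} Hwang, J. and Sun, Y. (2018). Simple, robust, and accurate $F$ and $t$ tests in cointegrated systems. \emph{Econometric Theory} 34, 949--984.

\bibitem[Johansen and Nielsen(2012)]{JN12} Johansen, S. and Nielsen, M.~\O. (2012). Likelihood inference for a fractionally cointegrated vector autoregressive model. \emph{Econometrica} 80, 2667--2732.

\bibitem[Lewbel(2012)]{Lew} Lewbel, A. (2012). Using heteroscedasticity to identify and estimate mismeasured and endogenous regressor models. \emph{Journal of Business \& Economic Statistics} 30, 67--80.

\bibitem[Muirhead(1982)]{Mui} Muirhead, R.~J. (1982). \emph{Aspects of Multivariate Statistical Theory}. Wiley.

\bibitem[M\"uller and Watson(2013)]{MW13} M\"uller, U.~K. and Watson, M.~W. (2013). Low-frequency robust cointegration testing. \emph{Journal of Econometrics} 174, 66--81.

\bibitem[Nourdin and Nualart(2020)]{NN} Nourdin, I. and Nualart, D. (2020). The functional Breuer--Major theorem. \emph{Probability Theory and Related Fields} 176, 203--218.

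\bibitem[Orey(1958)]{Orey} Orey, S. (1958). A central limit theorem for $m$-dependent random variables. \emph{Duke Mathematical Journal} 25, 543--546.

\bibitem[Rigobon(2003)]{Rig} Rigobon, R. (2003). Identification through heteroskedasticity. \emph{Review of Economics and Statistics} 85, 777--792.

\bibitem[Robinson and Hualde(2003)]{RH03} Robinson, P.~M. and Hualde, J. (2003). Cointegration in fractional systems with unknown integration orders. \emph{Econometrica} 71, 1727--1766.

\bibitem[Tsybakov(2009)]{Tsy} Tsybakov, A.~B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\end{thebibliography}

\end{document}
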